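\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
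\DeclareMathOperator{\tg}{tg}

\title{On the growth of the class numbers of the $p^n$-division fields\\ of arbitrary elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be any elliptic curve over $\Q$, let $p$ be any prime, and let $p^{e_n}$ be the $p$-part of the class number of $\Q(E[p^n])$.
We show that either $e_n=\lambda n+O(1)$ for an integer $\lambda$, or $e_n$ grows exponentially.
We bound $\lambda$ from below by the known term $2(r-1)$, where $r$ is the Mordell-Weil rank, plus a new term which is cubic in the number of primes dividing the denominator of $j(E)$.
If $E$ has no complex multiplication, then for almost all $p$ the resulting bound for $e_n$ holds for every $n$ without an error term.
For the curves of conductor $11$ and $p=5$ we prove $e_n=5n+O(1)$, and the general form of our bound is attained.
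\end{abstract}

\noindent{\it Keywords:} elliptic curve, division field, class number, Tate curve, Iwasawa module.

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of Mordell-Weil rank $r$ and let $p$ be a prime number.
We put $K_n:=\Q(E[p^n])$, and we write $p^{e_n}$ for the order of the $p$-Sylow group $A_n$ of the ideal class group of $K_n$.
Greenberg \cite{G} used rational points on CM elliptic curves to bound Iwasawa $\lambda$-invariants from below.
Sairaiji and Yamauchi \cite{SY1} carried this idea over to the tower $\{K_n\}$.
They adjoin to $K_n$ the $p^n$-th division points of $r$ independent rational points, and they estimate the degree $p^{\kappa_n}$ of the unramified part of the resulting extension $L_n/K_n$.
For $E$ of prime conductor $p$ they obtain $e_n\ge\kappa_n\ge(2r-4)n$.

In \cite{SY2} they improved this to $\kappa_n=2(r-1)n+2\min\{n,\nu\}$ with a constant $\nu\ge0$, and they allowed more general curves at the cost of local error terms.
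Their hypotheses were weakened by Hiranouchi \cite{H}, and abelian varieties were treated by Garnek \cite{Ga} and Ohshita \cite{O}.
In particular $e_n\ge 2(r-1)n-O(1)$ if $E[p]$ is absolutely irreducible \cite{O}, and Dainobu \cite{D2} reaches $2rn$ in favourable cases.
Under some hypotheses, Hiranouchi and Ohshita \cite{HO} express the growth of the quotient of $A_n$ cut out by $E[p^n]$ through the Iwasawa invariants of the fine Selmer group.
For $n=1$, Prasad and Shekhar \cite{PS} and Dainobu \cite{D1} find $E[p]$ and its symmetric powers in $A_1/pA_1$ when suitable Tate-Shafarevich groups are large.

Since $[L_n:K_n]\le p^{2rn}$, no argument inside $L_n$ can go beyond $2rn$.
The aim of this paper is to go beyond it, by using the primes of multiplicative reduction as a second source of ideal classes.

\bigskip
Let $\Sigma$ be the set of primes dividing the denominator of $j(E)$; it may contain $p$.
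We put $t:=\sharp\Sigma$, and we denote by $s$ the number of primes of split multiplicative reduction.
We put
$$
\beta:=\frac{t(t+1)(2t+1)}{6}+\frac{s^3-s}{3}-1\quad\text{if }t\ge1,\qquad \beta:=0\quad\text{if }t=0,
$$
and $[x]_+:=\max\{x,0\}$. Our first theorem has no hypothesis on $E$ or $p$.

\begin{Thm}\label{main}
The limit $\lambda(E,p):=\lim_{n\to\infty}e_n/n$ exists in $\Z_{\ge0}\cup\{\infty\}$, and
\begin{equation}\label{bound}
\lambda(E,p)\ \ge\ 2[r-1]_++\beta .
\end{equation}
If $\lambda(E,p)$ is finite, then $e_n=\lambda(E,p)n+O(1)$.
Otherwise there is $c>0$ such that $e_n\ge cp^n$ for all large $n$.
\end{Thm}

As soon as $t\ge2$ we get $e_n\ge(2r+2)n-O(1)$ for every $p$, and $e_n$ tends to infinity even if $r=0$.
For most $p$ there is no error term. We write $\Sha$ for the Tate-Shafarevich group of $E$ over $\Q$.

\begin{Thm}\label{explicit}
Assume that $p\ge5$, $p>2t+1$, $\Gal(K_1/\Q)\simeq\GL_2(\Z/p\Z)$, and $p\nmid\ord_\ell j(E)$ for all $\ell\in\Sigma$.
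Then, for all $n\ge1$,
$$
e_n\ \ge\ 2\big[(r-1)n+\ord_p\sharp\Sha[p^n]\big]_++\beta n .
$$
\end{Thm}

If $E$ has no complex multiplication, all but finitely many $p$ satisfy these assumptions \cite{Se}.
They also hold when $E$ has conductor $p$. In that case $t=1$ and $\beta=0$, and we only recover the coefficient $2(r-1)$ of \cite{SY2}.

We derive (\ref{bound}) from a more precise inequality, Theorem \ref{refined}, which involves all Artin representations of the tower.
For a fixed odd $p$ with surjective Galois representation it gives a bound of order $t^3\log t$ (Corollary \ref{log}).
Since $[K_n:\Q]$ has order $p^{4n}$ for non-CM curves, one might suspect that linear bounds are far from the truth whenever $e_n$ is unbounded.
This is not so.

\begin{Thm}\label{eleven}
Let $E$ have conductor $11$ and let $p=5$.
Then the maximal unramified abelian pro-$5$ extension of $\Q(E[5^\infty])$ has Galois group $\Z_5^5$, and
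$$e_n=5n+O(1).$$
Equality holds in Theorem \ref{refined} in this case.
\end{Thm}

We do not determine $\lambda(E,p)$ in general, and we do not know whether it is always finite.

\bigskip
The paper is organized as follows.
In \S2 we identify $\lambda(E,p)$ with the rank of an Iwasawa module.
In \S3 we attach to each prime of $\Sigma$ a ramified local cocycle, with values in a twisted symmetric power of the Tate module, which is killed by the tower.
In \S4 we make these cocycles global, prove Theorems \ref{main} and \ref{explicit}, and give examples.
In \S5 we prove Theorem \ref{eleven}.

The passage from Selmer groups to class groups follows \cite{SY1} and \cite{O}.
For the zeroth symmetric power our construction is the classical use of Abhyankar's lemma in genus theory.
For the first it is a Galois counterpart of the observation of Bloch and Grayson \cite{BG} that split multiplicative primes contribute to $K_2(E)$.
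The use of unipotent representations in \S5 is in the spirit of Sharifi \cite{Sh}.

\section{The extension $M_\infty$ over $K_\infty$}

We put $K_\infty:=\bigcup_nK_n$, $T:=T_p(E)$, $V:=T\otimes\Q_p$, and
$$G:=\Gal(K_\infty/\Q)\subset\GL_2(\Z_p),\qquad H_n:=\Gal(K_\infty/K_n).$$
Let $S$ consist of $p$ and the bad primes of $E$.
Let $M_\infty$ be the maximal unramified abelian pro-$p$ extension of $K_\infty$, and put
$$
X:=\Gal(M_\infty/K_\infty),\qquad \cG:=\Gal(M_\infty/\Q),\qquad \cH_n:=\Gal(M_\infty/K_n).
$$
The field $M_\infty$ contains the Hilbert $p$-class field of $K_n$ for $n\ge2$.
It is unramified outside $S\cup\{\infty\}$, so $\cH_1$ is a finitely generated pro-$p$ group.
Every inertia subgroup of $\cG$ maps injectively to $G$.

We refer to \cite{DDMS} for $p$-adic Lie groups and uniform groups.
For a profinite group $\cU$ we write $\cU^{p^m}$ for the closed subgroup generated by the $p^m$-th powers.

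\begin{Lem}\label{powers}
Let $J$ be a closed subgroup of $G$ and $J'$ an open subgroup of $J$.
For every large $C$ and every $n\ge C$, each element of $J\cap H_n$ is the $p^{n-C}$-th power of an element of $J'$.
Moreover $\log_p[K_n:\Q]=n\dim G+O(1)$.
\end{Lem}
\begin{proof}
The group $J$ is a Lie subgroup of $\GL_2(\Z_p)$.
Hence for all large $n$ we have $J\cap H_n=\exp(\Lie J\cap p^nM_2(\Z_p))$, and this group lies in $J'$.
Both assertions follow.
\end{proof}

\begin{Lem}\label{lower}
Let $\cU$ be an open normal subgroup of $\cG$. There is $C$ such that
$$
p^{e_n}\ \ge\ [\cG:\cU^{p^{n-C}}]\,/\,[K_n:\Q]\qquad(n>C).
$$
\end{Lem}
\begin{proof}
Choose an inertia group $I_\ell\subset\cG$ for each $\ell\in S$.
We apply Lemma \ref{powers} to the images in $G$ of the pairs $\cG\supset\cU$ and $I_\ell\supset I_\ell\cap\cU$.
This gives $C\ge1$ with
$$\cH_n\subset X\cdot\cU^{p^{n-C}},\qquad I_\ell\cap\cH_n\subset\cU^{p^{n-C}}.$$
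The group $\cU^{p^{n-C}}$ is normal in $\cG$, so it contains all inertia subgroups of $\cH_n$.
The image of $\cH_n$ in $\cG/\cU^{p^{n-C}}$ is a quotient of $X$, hence abelian and pro-$p$.
By class field theory it is a quotient of $A_n$.
Its index is at most $[K_n:\Q]$.
\end{proof}

\begin{Prop}\label{growth}
If $X$ is a finitely generated $\Z_p$-module of rank $\lambda$, then $e_n=\lambda n+O(1)$.
Otherwise there is $c>0$ such that $e_n\ge cp^n$ for all large $n$.
\end{Prop}
\begin{proof}
Suppose that $X$ is not finitely generated over $\Z_p$. Then the pro-$p$ group $\cH_1$ has infinite rank.
By Lazard's criterion \cite[Thm.\ 11.4]{DDMS}, a finitely generated pro-$p$ group has finite rank as soon as two consecutive terms of its Zassenhaus filtration coincide.
The $p^m$-th term contains all $p^m$-th powers. Thus $\log_p[\cH_1:\cH_1^{p^m}]\ge p^m-1$, and Lemma \ref{lower} gives $e_n\ge p^{n-C}-O(n)$.

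Suppose now that $X$ is finitely generated of rank $\lambda$.
Then $\cG$ is a $p$-adic Lie group of dimension $N:=\lambda+\dim G$.
For an open normal uniform subgroup $\cU$ we have $[\cU:\cU^{p^m}]=p^{Nm}$, and Lemma \ref{lower} gives $e_n\ge\lambda n-O(1)$.

For the opposite inequality, let $\mathfrak i$ be the ideal of $\Lie\cG$ spanned by the Lie algebras of all inertia groups.
We claim that $\mathfrak i=\Lie\cG$.
In the CM case $\Lie G$ is abelian.
In the non-CM case $\Lie G=\mathfrak{gl}_2$ by \cite{Se}. The image of $\mathfrak i$ is not central, because the Hodge-Tate weights of $V$ are distinct, so it contains $\mathfrak{sl}_2$.
In both cases $\Lie\cG/\mathfrak i$ is solvable.
If it were non-zero, some open subgroup of $\cG$ would have a quotient $\Z_p$ in which all inertia groups have finite, hence trivial, image.
This contradicts the finiteness of class numbers and proves the claim.

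So we can choose $x_1,\dots,x_N\in\cH_1$, each in some inertia group, whose logarithms form a basis of $\Lie\cG$.
After we replace them by their $p^m$-th powers for a large $m$, they generate an open uniform subgroup $\mathcal V$.
The elements $x_i^{p^n}$ generate $\mathcal V^{p^n}$ and lie in inertia subgroups of $\cH_n$.
Hence $p^{e_n}\le[\cH_n:\mathcal V^{p^n}]=p^{\lambda n+O(1)}$.
\end{proof}

\begin{Rem}
Let $E$ have conductor $p$. Then $G=\GL_2(\Z_p)$ and $p\nmid\ord_pj(E)$ (see \cite{SY1}), so the inertia group at $p$ is
$\left(\begin{smallmatrix}\Z_p^\times&\Z_p\\0&1\end{smallmatrix}\right)$.
Thus Lemma \ref{lower} holds with $\cU=\cH_1$ and $C=1$, and $\lambda(E,p)=\infty$ forces $e_n\ge p^{n-1}-4n+3$ for all $n\ge2$.
In particular, the single inequality $e_2<p-5$ implies that $\lambda(E,p)$ is finite.
\end{Rem}

\section{The localization at the primes in $\Sigma$}

For $k\ge0$ we put $T_k:=(\Sym^kT)(1)$.
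By the Weil pairing this is the representation $\Sym^k\otimes\det$ of $G$, and $H_n$ acts trivially on $T_k/p^nT_k$.

\subsection{A cocycle via the Tate curve}

Let $\ell\in\Sigma$; we allow $\ell=p$.
Over $\Q_\ell$ the curve $E$ is the twist of a Tate curve $E_q$ by a character $\varepsilon_\ell:G_{\Q_\ell}\to\{\pm1\}$.
Here $\ord_\ell q=-\ord_\ell j(E)$, and $\varepsilon_\ell=1$ exactly when the reduction is split multiplicative \cite[Ch.\ V]{Sil}.
So $T\otimes\varepsilon_\ell$ has a basis $x,y$ with
$$gx=\chi(g)x,\qquad gy=y+\eta(g)x\qquad(g\in G_{\Q_\ell}),$$
where $\chi$ is the cyclotomic character and $\eta$ is a Kummer cocycle of $q$.
Multiplication by $x$ identifies $T_k\otimes\varepsilon_\ell^k$ with the module of forms of degree $k+1$ in $x,y$ that are divisible by $x$. Hence
$$\xi_\ell(g):=g(y^{k+1})-y^{k+1}=(y+\eta(g)x)^{k+1}-y^{k+1}$$
is a cocycle of $G_{\Q_\ell}$ with values in $T_k\otimes\varepsilon_\ell^k$.

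\begin{Lem}\label{tate}
{\rm(1)} If $g$ fixes $K_n$, then $\xi_\ell(g)\equiv0\bmod p^n$.

{\rm(2)} The restriction of the class of $\xi_\ell$ to the inertia group has infinite order.
If $p\nmid(k+1)\ord_\ell q$, the restriction of the class of $\xi_\ell\bmod p^n$ has order $p^n$.
\end{Lem}
\begin{proof}
If $g$ fixes $K_n$, then $\eta(g)\equiv0\bmod p^n$. This gives (1).
Taking the coefficient of $xy^k$ is a Galois homomorphism $T_k\otimes\varepsilon_\ell^k\to\Z_p(1)$, and it sends $\xi_\ell$ to $(k+1)\eta$.
By Kummer theory the valuation defines a map $H^1(\Q_\ell^{\rm ur},\mu_{p^n})\to\Z/p^n\Z$, which sends $(k+1)\eta$ to $(k+1)\ord_\ell q$. This gives (2).
\end{proof}

\subsection{From local classes to global classes}

Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$.
Let $W$ be either a finite-dimensional representation of $G_S$ over a finite extension of $\Q_p$, or a finite $\Z_p[G_S]$-module with $p$ odd.
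We write $l(\cdot)$ for the dimension in the first case and the length in the second, and $W^*$ for the linear or Pontryagin dual.
The next lemma is a weak form of the Greenberg-Wiles formula.

\begin{Lem}\label{GW}
For each $\ell\in S$ let $\cL_\ell$ be a submodule of $H^1(\Q_\ell,W)$ containing the unramified part $H^1_{\rm ur}(\Q_\ell,W)$.
Let $H^1_\cL\subset H^1(G_S,W)$ consist of the classes which lie in $\cL_\ell$ for all $\ell\in S$. Then
$$
l(H^1_\cL)\ \ge\ \sum_{\ell\in S}l\big(\cL_\ell/H^1_{\rm ur}(\Q_\ell,W)\big)-l\big(H^0(\R,W)\big)-l\big(H^0(\Q,W^*(1))\big).
$$
\end{Lem}
\begin{proof}
Put $h^i:=l(H^i(G_S,W))$ and $h^i_\ell:=l(H^i(\Q_\ell,W))$.
Tate's Euler characteristic formulas and the Poitou-Tate sequence \cite[Ch.\ VII, VIII]{NSW} give
\begin{gather*}
h^1=h^0+h^2+l(W)-l(H^0(\R,W)),\qquad
\sum_{\ell\in S}h^1_\ell=l(W)+\sum_{\ell\in S}(h^0_\ell+h^2_\ell),\\
h^2\ge\sum_{\ell\in S}h^2_\ell-l(H^0(\Q,W^*(1))).
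\end{gather*}
We also have $l(H^1_{\rm ur}(\Q_\ell,W))=h^0_\ell$.
We insert these in $l(H^1_\cL)\ge h^1-\sum_\ell(h^1_\ell-l(\cL_\ell))$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}

We shall often use Sah's lemma: if $z$ is central in a group and $z-1$ is invertible on a module, then all cohomology groups of that module vanish.

\subsection{The general inequality}

Assume that $E$ has no complex multiplication, so that $G$ is open in $\GL_2(\Z_p)$.
The maximal abelian extension $F_\infty$ of $\Q$ in $K_\infty$ is then the cyclotomic $\Z_p$-extension of an abelian number field.
We denote its classical Iwasawa $\lambda$-invariant by $\lambda^{\rm ab}$.

Let $\rho$ run over the irreducible representations of $G$ over $\bQ_p$ which are trivial on some $H_n$.
For such an $n$ we put $r_\rho:=\dim(E(K_n)\otimes_\Z\rho)^G$. For $k\ge0$ we put
$$
m(k,\rho):=\sum_{\ell\in\Sigma}\dim H^0(\Q_\ell,\rho\otimes\varepsilon_\ell^k)-\dim H^0(\R,T_k\otimes\rho)-\delta(k,\rho),
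$$
where $\delta(k,\rho)=1$ if $k=0$ and $\rho$ is trivial, and $\delta(k,\rho)=0$ otherwise.

\begin{Thm}\label{refined}
If $E$ has no complex multiplication, then for every $p$
$$
\lambda(E,p)\ \ge\ \lambda^{\rm ab}+\sum_\rho\dim\rho\cdot\Big(2[r_\rho-\dim\rho]_++\sum_{k\ge0}(k+1)[m(k,\rho)]_+\Big).
$$
\end{Thm}
\begin{proof}
By Proposition \ref{growth} we may assume that $X$ is finitely generated over $\Z_p$. Then $\lambda(E,p)=\dim X\otimes\bQ_p$, and we count the composition factors of this representation of $G$.

The representations $V$ and $T_k\otimes\Q_p$ $(k\ge0)$ stay absolutely irreducible and pairwise non-isomorphic on every open subgroup of $G$.
So the $V\otimes\rho$ and the $T_k\otimes\rho$ are irreducible and pairwise non-isomorphic.
Let $W$ be one of them.
A scalar $z$ close to $1$ lies in $G$ and acts on $W$ by $z$ or $z^{k+2}$.
Thus $H^1(G,W)=0$, and restriction embeds $H^1(G_S,W)$ in $\Hom_G(G_{K_\infty}^{\rm ab},W)$.
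If the image of a class vanishes on one inertia group above each $\ell\in S$, then by equivariance it vanishes on all inertia groups, and it factors through $X$.
Hence the multiplicity of $W$ in $X\otimes\bQ_p$ is at least the dimension of the space of such classes.

First let $W=V\otimes\rho$. The Kummer map embeds $(E(K_n)\otimes\rho)^G$ in $H^1(G_S,W)$.
The $p$-adic completion of $E(K_n\otimes\Q_\ell)$, tensored with $\Q_p$, is zero for $\ell\ne p$. For $\ell=p$ it is the regular representation of $\Gal(K_n/\Q)$, by the logarithm.
So a subspace of dimension at least $r_\rho-\dim\rho$ is locally trivial at all $\ell\in S$.

Next let $W=T_k\otimes\rho$. For $\ell\in\Sigma$ put $a_\ell:=\dim H^0(\Q_\ell,\rho\otimes\varepsilon_\ell^k)$.
The restriction of $W$ to $G_{\Q_\ell}$ has $(T_k\otimes\varepsilon_\ell^k\otimes\bQ_p)^{a_\ell}$ as a direct summand.
Let $\cL_\ell$ be spanned by the unramified classes and the $a_\ell$ copies of $\xi_\ell$.
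For $\ell\in S\setminus\Sigma$ let $\cL_\ell$ be the unramified part.
By Lemma \ref{tate} (1) the classes in $H^1_\cL$ become unramified over $K_\infty$.
By Lemma \ref{tate} (2) and Lemma \ref{GW} we have $\dim H^1_\cL\ge m(k,\rho)$.

Finally let $Y$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F_\infty$.
The group $\Gal(K_\infty/F_\infty)$ is open in $\SL_2(\Z_p)$ and has finite abelianization, so $X\to Y$ has finite cokernel.
This gives $\lambda^{\rm ab}$ composition factors of dimension one.
It remains to see that they have not been counted already, that is, that none of them has the form $\rho(1)$.
Otherwise there are a number field $F\subset F_\infty$ and a non-zero $\Gal(F_\infty/F)$-homomorphism $Y\to\Q_p(1)$.
By Sah's lemma it extends to a class in $H^1(F,\Q_p(1))$ unramified outside $S$.
At each finite place $v$ this class dies in the abelian extension $F_v^{\rm ur}F_\infty$ of $F_v$, so it is zero at $v$, again by Sah's lemma.
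It is therefore a non-zero element of $\mathcal O_F^\times\otimes\Q_p$ which is trivial at all places above $p$.
This contradicts Leopoldt's conjecture for abelian fields, proved by Brumer \cite{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{growth} only (\ref{bound}) is left.
Complex conjugation has eigenvalues $1,-1$ on $V$, so $H^0(\R,T_k)$ has rank $\lceil k/2\rceil$. Hence, for the trivial representation $\mathbf 1$,
$$
m(0,\mathbf 1)=t-1,\qquad m(2i,\mathbf 1)=t-i,\qquad m(2i-1,\mathbf 1)=s-i\qquad(i\ge1).
$$
Since $\sum_{i=0}^{t}(2i+1)(t-i)=t(t+1)(2t+1)/6$ and $\sum_{i=1}^s2i(s-i)=(s^3-s)/3$, we get
\begin{equation}\label{sum}
\sum_{0\le k\le 2t-2}(k+1)[m(k,\mathbf 1)]_+=\beta .
\end{equation}
In the non-CM case, (\ref{bound}) is thus the contribution of $\rho=\mathbf 1$ to Theorem \ref{refined}.
In the CM case $t=0$, the group $G$ still contains all scalars close to $1$, and $V$ is still absolutely irreducible.
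The above argument for $W=V$ then gives $\lambda(E,p)\ge2[r-1]_+$.
\end{proof}

The non-trivial $\rho$ raise the order of magnitude in $t$.

\begin{Cor}\label{log}
If $p$ is odd, $G=\GL_2(\Z_p)$ and $t\ge4$, then $\lambda(E,p)\ge\frac{1}{864}\,t^3\lfloor\log_p(t/4)\rfloor$.
\end{Cor}
\begin{proof}
For $i\ge1$ let $\Pi_i$ be the permutation representation of $G$ on the primitive row vectors modulo $p^i$, taken up to sign, and put $\Pi_0:=\mathbf 1$ and $H_0:=G$.
We have $\Pi_i^{H_{i-1}}=\Pi_{i-1}$, so the quotients $\Pi_i/\Pi_{i-1}$ have no constituent in common and do not contain $\mathbf 1$.
From $\dim\Pi_i=p^{2i-2}(p^2-1)/2$ we get $\dim\Pi_i/\Pi_{i-1}\ge p^{2i}/3$.

Let $\rho$ occur in $\Pi_i/\Pi_{i-1}$ with multiplicity $a_\rho\ge1$.
It lies in an eigenspace of the center, so $\dim\rho\le\sharp\mathbb P^1(\Z/p^i\Z)\le2p^i$.
The decomposition group at $\ell\in\Sigma$ fixes a primitive row vector up to sign, so $\dim H^0(\Q_\ell,\rho)\ge a_\rho$ by Frobenius reciprocity.
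Hence $m(k,\rho)\ge ta_\rho/2$ for all even $k$ with $k+1\le t/(4p^i)$.
For $u\ge1$ the sum of the odd numbers in $[1,u]$ is at least $u^2/9$.
So each $i$ with $1\le i\le\log_p(t/4)$ contributes at least
$\frac t2\cdot\frac{p^{2i}}3\cdot\frac{t^2}{144p^{2i}}=\frac{t^3}{864}$ to Theorem \ref{refined}.
\end{proof}

\subsection{The inequality at each level}

\begin{proof}[Proof of Theorem \ref{explicit}]
Since $p\ge5$, we have $G=\GL_2(\Z_p)$ by \cite[IV, 3.4]{Se2}.
Let $T'$ be $T$ or one of the $T_k$ with $0\le k\le2t-2$, and put $W:=T'/p^nT'$.
A scalar $z$ acts on $T'$ by $z$ or $z^{k+2}$, and $k+2<p-1$.
So the modules $T'/pT'$ are pairwise non-isomorphic, and $H^1(\Gal(K_n/\Q),W)=0$.
They are absolutely irreducible because $k<p$.

Let $R(W)\subset H^1(G_S,W)$ be the group of classes which become unramified everywhere over $K_n$.
Restriction embeds $R(W)$ in $\Hom_G(A_n,W)$.
For a simple $G$-module $Z$, the group $\Hom_G(Z,W)$ has length $1$ if $Z\simeq T'/pT'$ and is zero otherwise.
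Hence $T'/pT'$ occurs at least $l(R(W))$ times in a composition series of $A_n$ (compare \cite[Lemma 2.10]{O}). Thus
\begin{equation}\label{JH}
e_n\ \ge\ 2\,l(R(E[p^n]))+\sum_{0\le k\le2t-2}(k+1)\,l(R(T_k/p^nT_k)).
\end{equation}

Let $W=T_k/p^nT_k$. If $\ell\in\Sigma$ and $\varepsilon_\ell^k=1$, let $\cL_\ell$ be generated by the unramified classes and $\xi_\ell$. For the other $\ell\in S$ let $\cL_\ell$ be the unramified part.
Then $H^1_\cL\subset R(W)$ by Lemma \ref{tate} (1).
The group $H^0(\R,W)$ has length $\lceil k/2\rceil n$, and $H^0(\Q,W^*(1))$ has length $n$ for $k=0$ and is zero for $k>0$.
So Lemma \ref{tate} (2) and Lemma \ref{GW} give $l(R(W))\ge m(k,\mathbf 1)n$.
By (\ref{sum}) the sum in (\ref{JH}) is at least $\beta n$.

Let $W=E[p^n]$. The classical $p^n$-Selmer group has length $rn+\ord_p\sharp\Sha[p^n]$.
The Tamagawa number at $\ell$ is at most $4$ or equal to $-\ord_\ell j(E)$, so it is prime to $p$.
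It is the order of $H^1(\Q_\ell^{\rm ur}/\Q_\ell,E(\Q_\ell^{\rm ur}))$ by \cite[I, Prop.\ 3.8]{M}.
Hence $H^1_{\rm ur}(\Q_\ell,W)$, which has order $\sharp E(\Q_\ell)[p^n]$, lies in the Kummer image of $E(\Q_\ell)/p^nE(\Q_\ell)$.
Its index there is $1$ for $\ell\ne p$ and $p^n$ for $\ell=p$.
So the everywhere unramified classes have index at most $p^n$ in the Selmer group, and $l(R(W))\ge(r-1)n+\ord_p\sharp\Sha[p^n]$.
\end{proof}

\begin{Exa}
Let $E$ be $y^2+xy=x^3+30$. Then $c_4=1$ and $j(E)^{-1}=\Delta=-2\cdot3\cdot5\cdot13\cdot997$.
The reduction is visibly split at $2,3,5$. It is split at $13$ and $997$, because $-c_6=25921$ is congruent to $-1$, a square, modulo both.
So $s=t=5$ and $\beta=94$.
Since $E$ is semistable, $\Gal(K_1/\Q)\simeq\GL_2(\Z/p\Z)$ for $p\ge11$ by \cite[Thm.\ 4]{Ma}.
By Theorem \ref{explicit},
$$p^{94n}\ \big|\ h_{\Q(E[p^n])}\qquad\text{for all primes }p\ge13\text{ and all }n\ge1 .$$
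To get this exponent from the bound $2(r-1)n$ one would need a curve of rank $48$.
\end{Exa}

\begin{Exa}
One prime in $\Sigma$ does not force any growth.
The curve $y^2+3xy+2y=x^3+2x^2$ has $\Delta=-800$, $t=1$, and the point $(0,0)$ of order $5$.
So for $p=5$ the field $M_\infty$ is a pro-$5$ extension of $\Q(\mu_5)$ unramified outside $2$ and $5$.
The field $\Q(\mu_5)$ has class number one, $2$ is inert in it, and $\mu_5$ is the $5$-part of $\F_{16}^\times$.
So it has no cyclic quintic extension unramified outside $2$.
Hence $M_\infty/\Q(\mu_5)$ is totally ramified above $5$, and $e_n=0$ for all $n$.
\end{Exa}

\section{The class numbers for the curves of conductor $11$}

In this section we prove Theorem \ref{eleven}.
Isogenous curves have the same $K_\infty$ and the same $X$, so we take $E=X_0(11)$ and $p=5$.
This curve is ordinary at $5$, and it is split multiplicative at $11$ with $\ord_{11}q=5$.
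By Lang and Trotter \cite[Part I, \S8]{LT},
$$K_1=\Q(\mu_5),\qquad H:=H_1=1+5M_2(\Z_5).$$
We put $\cH:=\cH_1$, and we write $\omega$ for the Teichm\"uller character.

Fix decomposition groups $D_5,D_{11}\subset\cG$.
The residue fields of $K_\infty$ above $5$ and $11$ have no extension of degree $5$; at $5$ this is because the reduction is ordinary.
So $D_5$ and $D_{11}$ meet $X$ trivially, and we also regard them as subgroups of $G$.
Let $\Theta$ be a subgroup of order $4$ of the inertia group in $D_5$. Then $\cG=\cH\rtimes\Theta$ and $G=H\rtimes\Theta$.
We choose a basis of $T$ in which $D_5$ is upper triangular and $\Theta$ acts by $\diag(\omega,1)$. We put $B:=D_5\cap H$.

We have $H^j(H,\F_5)=\bigoplus_{i\bmod4}H^j(G,\F_5(i))$, and we call the $i$-th summand the part of weight $i$. The same applies to $\cH$ and $B$.
We define homomorphisms $a,b,c,d:H\to\F_5$ by
$$h\equiv1+5\begin{pmatrix}a(h)&b(h)\\c(h)&d(h)\end{pmatrix}\bmod25 .$$
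They form a basis of $H^1(H,\F_5)$, and their weights are $0,1,-1,0$.
By Lazard \cite{La}, the mod $5$ cohomology ring of a uniform pro-$5$ group is the exterior algebra on $H^1$.

\subsection{A generator of $X$}

\begin{Lem}\label{H1}
{\rm(1)} The span $\langle a,d\rangle$ consists of all homomorphisms $(\Z/275\Z)^\times\to\F_5$.

{\rm(2)} $B$ is the group of all upper triangular matrices in $H$.

{\rm(3)} $H^1(\cH,\F_5)=\langle a,b,c,d\rangle$.
\end{Lem}
\begin{proof}
A class of weight $0$ in $H^1(\cH,\F_5)$ is a character of $G_\Q$ unramified outside $55$, so it factors through $(\Z/275\Z)^\times$.
These characters form a space of dimension two. This gives (1), and (3) in weight $0$.
This space restricts injectively to $G_{\Q_5}$, since $5$ is not a fifth power modulo $11$.

By Kummer theory the classes of weight $1$ lie in $\langle5,11\rangle\subset\Q^\times/\Q^{\times5}$. This group injects into $\Q_5^\times/\Q_5^{\times5}$, since $11$ generates $1+5\Z_5$.
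So $a,b,d$ stay independent on $B$, which gives (2) by the Frattini argument.
Then $H^1(B,\F_5)=\langle a,b,d\rangle$, and (3) follows in weight $1$.

The classes of weight $2$ or $-1$ vanish on $B$, so they are unramified outside $11$.
Since $K_1$ has class number one, they are characters of $(\Z[\mu_5]/11)^\times\otimes\F_5\simeq\F_5[\Theta]$ which vanish on the global units.
So the part of weight $-1$ is $\langle c\rangle$.
The unit $(1+\sqrt5)/2$ lies in the $\omega^2$-eigenspace. It is congruent to $8$ modulo a prime above $11$, and $8$ is not a fifth power in $\F_{11}$.
So the part of weight $2$ is zero.
\end{proof}

\begin{Lem}\label{five}
The right-hand side in Theorem \ref{refined} is at least $5$. In particular $X\ne0$.
\end{Lem}
\begin{proof}
By Lemma \ref{H1} (1) we have $F_\infty=\Q(\mu_{5^\infty})\Q(\mu_{11})^+$.
The field $\Q(\mu_{5^\infty})$ has trivial Iwasawa invariants. It has four primes above $11$, and its real subfield has two. These are totally ramified in the quintic extensions $F_\infty$ and $F_\infty^+$.
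Kida's formula \cite{K} for the minus part of $\lambda^{\rm ab}$ reads $\lambda^--1=5(0-1)+4\cdot4-2\cdot4$. So $\lambda^{\rm ab}\ge4$.
Moreover $m(0,\omega^2)=1$, because $\omega^2$ is even and trivial on $G_{\Q_{11}}$.
\end{proof}

The group $D_{11}$ lies in $H$. In the basis of \S3.1 it is the uniform group
$\left(\begin{smallmatrix}1+5\Z_5&5\Z_5\\0&1\end{smallmatrix}\right)$.
It is generated by a Frobenius element $\sigma$ and a generator $\tau$ of inertia, with $\sigma\tau\sigma^{-1}=\tau^{11}$.
Its image in $H/H^5=M_2(\F_5)$ consists of all matrices whose image lies in a certain line.
Hence there are $u,v\in\F_5$ and a basis $\alpha_1,\alpha_2$ of $H^1(D_{11},\F_5)$ with
\begin{equation}\label{res}
(a,b,c,d)|_{D_{11}}=(u\alpha_1,\ u\alpha_2,\ v\alpha_1,\ v\alpha_2).
\end{equation}
Since $\det\tau=1$, we have $a(\tau)=-d(\tau)$, and this value is non-zero by Lemma \ref{H1} (1).
Thus $u$, $v$, $a(\tau)$ and $c(\tau)$ are all non-zero.

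\begin{Lem}\label{gen}
The space $\Hom_H(X,\F_5)$ is spanned by a $G$-homomorphism $\pi:X\to\F_5(-1)$ whose transgression is $\tg\pi=c\wedge a$.
\end{Lem}
\begin{proof}
By Lemma \ref{H1} (3), transgression identifies $\Hom_H(X,\F_5)$ with the kernel of $H^2(H,\F_5)\to H^2(\cH,\F_5)$.
This kernel is $\Theta$-stable, and it is non-zero because $X\neq0$.
It restricts to zero on $B$ and on $D_{11}$, since these groups lift to $\cH$.
The kernel of the restriction to $B$ is the sum of $\langle c\wedge b\rangle$ in weight $0$ and $\langle c\wedge a,c\wedge d\rangle$ in weight $-1$.
By (\ref{res}), on $D_{11}$ we have $c\wedge a=0$, $c\wedge b\ne0$ and $c\wedge d\ne0$.
So only $\langle c\wedge a\rangle$ is left.
\end{proof}

\subsection{An abelian field of degree $20$}

Let $F$ be the quintic extension of $K_1$ cut out by $a$, and let $\gamma$ generate $\Gal(F/K_1)$.
The field $F$ is abelian over $\Q$ of conductor $55$ or $275$.
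Let $A$ be the $\omega^{-1}$-eigenspace of the $5$-Sylow group of its class group.

\begin{Lem}\label{stick}
The group $(\gamma-1)A$ lies in the subgroup generated by the classes of the primes above $11$.
\end{Lem}
\begin{proof}
We tensor the groups of units, numbers and ideals of $F$ with $\Z_5$ and take $\omega^{-1}$-eigenspaces.
The units give $0$, since $F$ is a CM field and $\omega^{-1}$ is odd and different from $\omega$.
By Hilbert's Theorem 90, each $\gamma$-invariant class in $A$ then comes from a $\gamma$-invariant ideal.
The invariant ideals are generated by the ideals of $K_1$, which are principal, and by the ramified primes.
A ramified prime above $5$ is fixed by $\Theta$ and contributes nothing.
So the invariant classes come from the primes above $11$, and it is enough to prove $(\gamma-1)^2A=0$.

The norm to $K_1$ kills $A$, so $A$ is a $\Z_5[\mu_5]$-module on which $\gamma$ acts as a primitive fifth root of unity.
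The group $\Gal(F/\Q)$ acts through $\psi^{-1}$, where $\psi$ is the product of $\omega$ and a quintic character ramified at $11$.
By Stickelberger's theorem \cite[Thm.\ 6.10]{W}, $A$ is killed by $(2-\psi(2)^{-1})B_{1,\psi}$, where
$B_{1,\psi}=\frac1{275}\sum_{m=0}^{274}m\psi(m)$.
The first factor is a unit.

Write $\psi=\psi_1\psi_2$ with $\psi_1$ modulo $25$ and $\psi_2$ modulo $11$.
Then $y:=\psi_2(2)$ is a primitive fifth root of unity, and $z:=\psi_1(2)=\omega(2)y^e$ for some $e\in\Z/5\Z$.
Put $g(x):=\frac1{11}\sum_{j=0}^{10}j\psi_2(x+j)$ for $x\in\Z/11\Z$.
Since $\psi_2$ is even and non-trivial, we have $g(0)=0$, $g(x+1)=g(x)+\psi_2(x)$ and $g(1-x)=-g(x)$. So
$$g(1)=g(6)=0,\quad g(2)=1,\quad g(3)=1+y,\quad g(4)=1+y+y^3,\quad g(5)=-y^4 .$$
We write $m=i+25j$, note that $m\equiv3(4i+j)\bmod 11$, and pair $i$ with $25-i$. This gives $B_{1,\psi}=2\psi_2(3)P$, where
$$
P:=\sum_{i=1}^{12}\psi_1(i)g(4i)=(1+y+y^3)(1-z+z^9)-y^4z^2-z^3+z^8+(1+y)z^{14}.
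$$
In $\Z_5[\mu_5]/5=\F_5[y]/(y-1)^4$ we have $z=2y^e$, and therefore
$$
P=(1+y+y^3)(1-2y^e+2y^{-e})+y^{2e-1}-2y^{-2e}-(1+y)y^{-e}.
$$
This is congruent to $(e+2)(y-1)$ modulo $(y-1)^2$.
For $e=3$ it equals
$$y^4+y^2-y-1=(y-1)^2(y^2+2y-1),$$
and the last factor is a unit.
So $B_{1,\psi}$ divides $(y-1)^2$ in every case.
\end{proof}

\subsection{The relations in $X$}

\begin{Lem}\label{rel}
Let $0\to\F_5(i-1)\to W\to\F_5(-1)\to0$ be an extension of $\F_5[G]$-modules with class $x\in H^1(G,\F_5(i))$.
If $\pi$ lifts to a $G$-homomorphism $\tilde\pi:X\to W$, then $x$ is a multiple of $a$.
\end{Lem}
\begin{proof}
The class $\tg\tilde\pi\in H^2(G,W)$ lifts $c\wedge a$, so $x\wedge c\wedge a=0$.
Since $x$ has a single weight, it is a multiple of $a$ or of $c$.
We assume $x=c$ and derive a contradiction.

Let $G$ act on $U:=\F_5^3$, with $\Theta$ acting by $\diag(\omega^{-2},\omega^{-1},1)$ and $H$ acting by
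$$\begin{pmatrix}1&c&c^2/2\\0&1&c\\0&0&1\end{pmatrix}.$$
There is an exact sequence $0\to W\to U\to\F_5\to0$.
The coboundary $\partial a\in H^2(G,W)$ maps to $\pm c\wedge a$ in $H^2(G,\F_5(-1))$.
This map is injective, because $H^2(H,\F_5)$ has only the weights $0,\pm1$.
Hence $\partial a=\pm\tg\tilde\pi$, which dies in $H^2(\cG,W)$.
So $a$ lifts to a cocycle $w={}^t(*,f,a):\cG\to U$.

We restrict $w$ to $D_{11}$.
Multiplying $\sigma$ by a power of $\tau$, we may assume $c(\sigma)=0$. Then $\sigma$ acts trivially on $U$.
So does $\tau^5$, and $w(\tau^5)=(\tau-1)^4w(\tau)=0$.
The relation $\sigma\tau=\tau^{11}\sigma$ now gives $w(\sigma)+w(\tau)=w(\tau)+\tau w(\sigma)$.
Since $c(\tau)\ne0$, we conclude that $f(\sigma)=a(\sigma)=0$.

Let $\bar U$ be the quotient of $U$ by its first coordinate line.
The action on $\bar U$ and the cocycle ${}^t(f,a)$ define an upper triangular representation $\varphi:\cG\to\GL_3(\F_5)$ with diagonal $(\omega^{-1},1,1)$ and
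$$\varphi|_{\cH}=\begin{pmatrix}1&c&f\\0&1&a\\0&0&1\end{pmatrix}.$$
Since $a$ and $c$ are independent, $\varphi(\cH)$ is the whole unitriangular group.
Let $N$ be the field cut out by $\varphi$.
Then $\Gal(N/F)$ is the abelian subgroup $\{a=0\}$ of $\varphi(\cH)$. The group $\Theta$ acts on it by $\omega^{-1}$, and $\gamma$ acts non-trivially.

We have $\varphi(\sigma)=1$, $\varphi(\tau)^5=1$ and $a(\tau)\ne0$. So $\varphi(D_{11})$ meets $\Gal(N/F)$ trivially.
The same holds for $\varphi(D_5)$, because $\Theta$ acts on each $B^{5^m}/B^{5^{m+1}}$ through the characters $1$ and $\omega$ only.
Thus $N/F$ is unramified, and the primes above $11$ split completely in it.
By Lemma \ref{stick}, $\gamma$ acts trivially on $\Gal(N/F)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eleven}]
Put $\bar X:=X/5X$, and let $\m$ be the augmentation ideal of $\F_5[[H]]$.
The graded ring for the $\m$-adic filtration is the commutative polynomial ring on $H/H^5=M_2(\F_5)$ \cite[Thm.\ 7.24]{DDMS}. We take the matrix units $E_{ij}$ as variables.
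By Lemma \ref{gen} and Nakayama's lemma, $\bar X$ is cyclic, and ${\rm gr}\,\bar X$ is generated by an element $x_0$ of degree $0$ on which $\Theta$ acts by $\omega^{-1}$.

Let $\phi$ be a linear form on $\m\bar X/\m^2\bar X$ which is an eigenvector of $\Theta$.
Dividing $\bar X/\m^2\bar X$ by the kernel of $\phi$ gives an extension as in Lemma \ref{rel}, with class $h\mapsto\phi((h-1)x_0)$.
This class is therefore a multiple of $a$.
It follows that $E_{12}$, $E_{21}$ and $E_{22}$ kill $x_0$, and that ${\rm gr}\,\bar X$ is spanned by the elements $E_{11}^mx_0$.

In particular $\Theta$ acts on the whole of $X$ by the scalar $\omega^{-1}$.
So the commutators of elements of $\Theta$ with elements of $H$ act trivially on $X$.
These include all matrices $1+5mE_{12}$ and $1+5mE_{21}$ with $m\in\Z_5$.
For $u,v\in5\Z_5$ and $w=1+uv$ we have
$$
\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}
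=\begin{pmatrix}1&0\\v/w&1\end{pmatrix}\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}\begin{pmatrix}1&u/w\\0&1\end{pmatrix}.
$$
Hence the fifth power of $h_0:=\diag(6,6^{-1})$ acts trivially, and $(h_0-1)^5$ kills $\bar X$.
The symbol of $h_0-1$ is $E_{11}-E_{22}$. Thus $E_{11}^5x_0=0$ and $\dim\bar X\le5$.

So $X$ is generated by five elements over $\Z_5$.
Its rank is $\lambda(E,5)$ by Proposition \ref{growth}, and this is at least $5$ by Theorem \ref{refined} and Lemma \ref{five}.
Therefore $X\simeq\Z_5^5$, equality holds in Theorem \ref{refined}, and $e_n=5n+O(1)$.
\end{proof}

\end{document}
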